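# A short proof of the dispersive estimate for waves in the Friedlander model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanovici, Lebeau and Planchon proved that Dirichlet waves in the Friedlander model of a strictly convex domain disperse with a loss of 1/4 in the exponent. We prove their theorem in every dimension directly from the eigenfunction expansion. The proof uses no parametrix, no sum over reflections, no degenerate stationary phase and no propagation of singularities. The same expansion shows that the exponent is sharp.

## 1. Introduction

Let $d\ge2$, $n=d-1$ and $\Omega=\{(x,y):x>0,\ y\in\mathbb R^n\}$. Let
$$L=-\partial_x^2-(1+x)\Delta_y$$
act on $L^2(\Omega,dx\,dy)$ with the Dirichlet condition. Write $\delta_a$ for the Dirac mass at $(a,0)$, and put
$$\alpha=\frac{d-2}{2}+\frac14 .$$

**Theorem 1.** Let $\psi\in C_c^\infty(0,\infty)$ and $T>0$. There is $C=C(d,\psi,T)$ such that for all $a>0$, $0<h\le1$ and $0<|t|\le T$,
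$$\big\|\psi(h^2L)e^{it\sqrt L}\delta_a\big\|_{L^\infty(\Omega)}\le Ch^{-d}\min\{1,(h/|t|)^{\alpha}\}.$$

The solution of the wave equation with data $(\delta_a,0)$ is $\cos(t\sqrt L)\delta_a$. So Theorem 1 contains the main theorem of Ivanovici, Lebeau and Planchon [1], which is stated for $a\le1$ and some $T>0$.

### Previous proofs

The proof in [1] has several parts.

- For $a\ge h^{4/7-\varepsilon}$, it constructs a parametrix as a sum of reflected waves, bounds their overlap, and estimates oscillatory integrals with cusp and swallowtail singularities.
- For $a\le h^{1/2}$, it uses gallery modes.
- For transverse waves, it refers to work of Blair, Smith and Sogge.
- For $d\ge3$, it also uses the Melrose–Sjöstrand theorem on propagation of singularities.

The main later simplification is the Airy–Poisson formula of Ivanovici, Lascar, Lebeau and Planchon [2], who extended the theorem to general strictly convex domains. In the model, this formula produces the reflected waves directly from the spectral sum [3]. One must still count these waves and estimate the degenerate integrals. This is the simplest previous route that I know. The recent treatments of Robin and Neumann conditions [6, 7] follow it.

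Ivanovici [4, 5] proved the corresponding estimate for the semiclassical Schrödinger equation, and observed that the loss comes from the normal variable alone. In [5] she applies Abel summation and van der Corput tests to the one-dimensional spectral sum, to improve the bounds when $t\ge ah^{-1/3}$. In the range where the 1/4 loss is attained, [5] still uses reflected waves and the swallowtail analysis. I use both of her ideas: fixing the tangential frequency, and treating the spectral sum as an exponential sum.

### What is new

The contribution is the proof, which rests on three observations.

1. **The swallowtail needs only the triangle inequality.** Take $x\le a$. The modes whose turning point lies below $a+\mu$ contribute $O(h^{-1}\mu^{1/2})$ to the one-dimensional kernel, provided $\mu\ge h^{2/3}$. For $\mu=(h/t)^{1/2}$ this is exactly the required bound (Lemma 3).

2. **All other modes need only the second derivative test.** One monotonicity inequality controls the set where the second derivative of the phase is small (Lemma 4). The argument is the same for every source distance, every number of reflections and every angle of incidence.

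3. **Cauchy's theorem replaces propagation of singularities** when $d\ge3$ (Lemma 5).

Sections 2 and 3 give the complete proof for $d=2$, and Section 4 treats $d\ge3$. Section 5, which is not needed for Theorem 1, shows that $\alpha$ is sharp. I do not reprove the finer $a$-dependent upper and lower bounds of [1, 3], or the results for general domains.

## 2. Tools and the mode expansion

We use four classical facts.

**(A) Airy asymptotics** [8, §§9.7, 9.9]. For $w>0$, we have $|\mathrm{Ai}(w)|\lesssim e^{-w}$ and
$$\mathrm{Ai}(-w)=\pi^{-1/2}w^{-1/4}\Big[\cos\big(\tfrac23w^{3/2}-\tfrac\pi4\big)+O(w^{-3/2})\Big].$$
The zeros $-\omega_k$ of $\mathrm{Ai}$, with $0<\omega_1<\omega_2<\cdots$, are simple and satisfy
$$\tfrac23\omega_k^{3/2}=\pi\big(k-\tfrac14\big)+O(1/k),\qquad |\mathrm{Ai}'(-\omega_k)|=\pi^{-1/2}\omega_k^{1/4}\big(1+O(1/k)\big).$$

**(V) Van der Corput's second derivative test** [9, Ch. V, §4]. Let $f$ be real and $C^2$ on a bounded interval $I$, with $|f''|\ge\kappa>0$. Let $V$ be the length of $f'(I)$. Then, with an absolute constant,
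$$\Big|\sum_{k\in I\cap\mathbb Z}e^{if(k)}\Big|\lesssim(1+V)(1+\kappa^{-1/2}).$$

**(S) The Fourier transform of the sphere** [10, Ch. VIII]. For $|\xi|\ge1$,
$$\int_{S^{n-1}}e^{i\xi\cdot\vartheta}\,d\vartheta=\sum_\pm e^{\pm i|\xi|}c_\pm(|\xi|),\qquad |c_\pm^{(j)}(r)|\lesssim_j r^{-(n-1)/2-j}.$$
In particular, the integral is $O(|\xi|^{-(n-1)/2})$ for all $\xi\neq0$.

**(T) Trotter's formula** [11, Theorem VIII.31]. Let $A_1,A_2$ be self-adjoint, and let $A_1+A_2$ be essentially self-adjoint on $D(A_1)\cap D(A_2)$. Then $(e^{isA_1/j}e^{isA_2/j})^j\to e^{is(A_1+A_2)}$ strongly as $j\to\infty$.

The proof of Theorem 1 for $d=2$ uses only (A) and (V).

From now on, implicit constants depend only on $d,\psi,T$ unless indicated. We write $A\sim B$ if $A\lesssim B\lesssim A$. By complex conjugation, we may assume $t>0$. Dividing $h$ by a constant and rescaling $\psi$, we may also assume $\operatorname{supp}\psi\subset(0,1)$.

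The Fourier transform in $y$ turns $L$ into
$$L_\lambda=-\partial_x^2+\lambda^2(1+x),\qquad \lambda=|\eta|.$$
For $\lambda>0$ this operator has compact resolvent, and its eigenvalue equation is Airy's equation. Its eigenvalues are $\lambda^2(1+z_k)$, with orthonormal eigenbasis $e_k$, where
$$z_k=\lambda^{-2/3}\omega_k,\qquad e_k(x)=\frac{\lambda^{1/3}\,\mathrm{Ai}\big(\lambda^{2/3}(x-z_k)\big)}{|\mathrm{Ai}'(-\omega_k)|}.$$
The normalization follows from $(w\,\mathrm{Ai}^2-\mathrm{Ai}'^2)'=\mathrm{Ai}^2$. The number $z_k$ is the turning point of $e_k$.

Put $Z=(h\lambda)^{-2}$. The function to be estimated is
$$K(t;x,y)=(2\pi)^{-n}\int_{\mathbb R^n}e^{iy\cdot\eta}\,G_{|\eta|}(t;x,a)\,d\eta,\tag{1}$$
where
$$G_\lambda(t;x,a)=\sum_{k\ge1}\psi\Big(\frac{1+z_k}{Z}\Big)e^{it\lambda\sqrt{1+z_k}}\,e_k(x)e_k(a).\tag{2}$$
Only terms with $1+z_k<Z$ contribute. So the sum is finite, and we may assume $\lambda\le1/h$, that is, $Z\ge1$.

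## 3. The estimate at fixed tangential frequency

**Proposition 2.** For all $x,a,\lambda>0$, $0<h\le1$ and $0<t\le T$,
$$|G_\lambda(t;x,a)|\lesssim h^{-1}\min\{1,(th\lambda^2)^{-1/4}\}.$$

Since (2) is symmetric in $x$ and $a$, we assume $x\le a$ in the proof. Define $\mu_0>0$ by
$$t\lambda\mu_0^2=Z^{5/2},\qquad\text{so that}\qquad \lambda\mu_0^{1/2}=h^{-1}(th\lambda^2)^{-1/4}.\tag{3}$$
We split (2) at $z_k=a+\mu_0$. The first lemma is a localized variant of [1, Lemma 3.5].

**Lemma 3.** For $x\le a$ and $\mu\ge0$,
$$\sum_{z_k\le a+\mu}|e_k(x)e_k(a)|\lesssim\lambda^{2/3}+\lambda\mu^{1/2}.$$

*Proof.* By (A), an interval $[w,w+1]$ contains $O((1+|w|)^{1/2})$ of the $\omega_k$. Hence the sum of $\mathrm{Ai}'(-\omega_k)^{-2}$ over these zeros is $O(1)$.

Group the terms according to $j=\lfloor\omega_k-\lambda^{2/3}a\rfloor$, so that $j\le\lambda^{2/3}\mu$. For $j\le0$, the product of the two Airy factors is $O(e^{j})$. For $j\ge1$ it is $O(j^{-1/2})$, because $x\le a$. The sum is therefore $O\big(\lambda^{2/3}(1+\lambda^{1/3}\mu^{1/2})\big)$. ∎

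**Lemma 4.** Let $x\le a$, $\mu\ge\mu_0$ and $M=(\mu/\mu_0)^2$. The terms of (2) with $a+\mu<z_k\le a+2\mu$ have sum
$$O\big(\lambda\mu^{1/2}M^{-1/3}\big)=O\big(\lambda\mu_0^{1/2}(\mu/\mu_0)^{-1/6}\big).$$

*Proof.* Put $\gamma=a+\mu$ and $I=(a+\mu,a+2\mu]$. We may assume that $\psi((1+z)/Z)\ne0$ somewhere on $I$. Then $\mu\le\gamma\le Z$, and throughout $I$ we have $z\sim\gamma$ and $1+z\sim Z$. Set
$$N=\lambda\gamma^{1/2}\mu,\qquad \nu=\frac{t}{\lambda\gamma^2Z^{1/2}}.$$
These will measure the number of terms and the second derivative of the phase. By (3), $t\lambda\mu^2=MZ^{5/2}$. It follows that
$$N\ge\lambda\mu^{3/2}\ge\frac{MZ^2}{t}\gtrsim M,\qquad \nu N^2=\frac{MZ^2}{\gamma}\ge MZ,\qquad \nu\le\frac{t^2}{MZ^3}\lesssim\frac1{MZ}.\tag{4}$$

*Step 1: reduction to an exponential sum.* Use the variable
$$s=\frac{2\lambda}{3\pi}z^{3/2}+\frac14,\qquad \frac{ds}{dz}=\frac{\lambda z^{1/2}}{\pi}.$$
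It maps $I$ onto an interval $J$ of length comparable to $N$. By (A), it maps $z_k$ to $s_k=k+O(1/k)$. So there are $O(N)$ terms, and each has $k\sim\lambda\gamma^{3/2}\ge N$.

By (A) and (4), for $b\in\{x,a\}$,
$$e_k(b)=z_k^{-1/4}(z_k-b)^{-1/4}\Big[\cos\big(\tfrac23\lambda(z_k-b)^{3/2}-\tfrac\pi4\big)+O(1/M)\Big].\tag{5}$$
The weight $z^{-1/2}(z-x)^{-1/4}(z-a)^{-1/4}$ is decreasing on $I$, and is at most $(\gamma\mu)^{-1/2}=\lambda\mu^{1/2}/N$. The errors in (5) therefore contribute $O(\lambda\mu^{1/2}/M)$, which is acceptable.

The factor $\psi((1+z)/Z)$ has total variation $O(1)$. Expand the cosines into exponentials and sum by parts. It then suffices to prove that
$$\Big|\sum_{s_k\in J'}e^{if(s_k)}\Big|\lesssim NM^{-1/3}\tag{6}$$
for every interval $J'\subset J$ and all signs $\epsilon_1,\epsilon_2\in\{\pm1\}$, where
$$f(s)=\lambda\Big[t\sqrt{1+z}+\tfrac23\epsilon_1(z-a)^{3/2}+\tfrac23\epsilon_2(z-x)^{3/2}\Big],\qquad z=z(s).$$

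We have
$$f'(s)=\pi\Big[\frac{t}{2\sqrt{z(1+z)}}+\epsilon_1\sqrt{1-a/z}+\epsilon_2\sqrt{1-x/z}\Big],\tag{7}$$
so $|f'|\lesssim1+\nu\lambda\gamma^{3/2}$ on $J$. The conditions $s_k\in J'$ and $k\in J'$ agree except for $O(1)$ values of $k$. When both hold,
$$|f(s_k)-f(k)|\lesssim\frac{1+\nu\lambda\gamma^{3/2}}{k}\lesssim\frac1N+\nu\lesssim\frac1M.$$
Thus, with an error $O(N/M)$, we may replace the sum in (6) by $\sum_{k\in J'\cap\mathbb Z}e^{if(k)}$.

*Step 2: the second derivative is small only on a short interval.* Differentiating (7) gives
$$f''(s)=-p(z)\big(1-\epsilon_1Q(z)\big),\qquad p(z)=\frac{\pi^2t(1+2z)}{4\lambda z^2(1+z)^{3/2}}\sim\nu,$$
where
$$Q=Q_a+\epsilon_1\epsilon_2Q_x,\qquad Q_b(z)=\frac{2b\,(1+z)^{3/2}}{t\,(1+2z)\sqrt{z-b}}.$$
We have $Q_b'=-r_bQ_b$, with
$$r_b=\frac1{2(z-b)}+\frac2{1+2z}-\frac3{2(1+z)}\ \ge\ \frac1{2(z-b)}-\frac1{2(1+z)}\ \ge\ \frac1{2(z-b)(1+z)}.$$
Both $Q_b$ and $r_b$ are positive and increase with $b\in(0,z)$. Since $x\le a$, for either sign we get $Q\ge0$ and
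$$-Q'=r_aQ_a\pm r_xQ_x\ \ge\ \tfrac12r_a(Q_a\pm Q_x)\ \gtrsim\ \frac{Q}{\mu Z}.\tag{8}$$

Let $\delta=1/(2ZM^{1/3})$, so that $\delta\le\frac12$. Since $Q$ is monotone, the set $\{z\in I:|1-\epsilon_1Q|<\delta\}$ is an interval, possibly empty. On it $Q\ge\frac12$, so by (8) its length is $O(\delta\mu Z)$. Its image in $J$ contains $O(1+\delta ZN)=O(NM^{-1/3})$ integers. We bound each of these terms by 1.

*Step 3: the second derivative test.* The rest of $J'$ consists of at most two intervals, on which $|f''|\gtrsim\delta\nu$. The first term of (7) has $s$-derivative $-p$, and the other two terms are bounded. So $f'(J)$ has length $O(1+\nu N)$. Also $\delta\nu\lesssim1$. By (V) and (4), these intervals contribute at most a constant times
$$\frac{1+\nu N}{\sqrt{\delta\nu}}=\frac{N}{\sqrt\delta}\Big(\frac1{\sqrt{\nu N^2}}+\sqrt\nu\Big)\lesssim\frac N{\sqrt{\delta MZ}}\lesssim NM^{-1/3}.$$
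This proves (6). ∎

*Proof of Proposition 2.* Lemma 3 with $\mu=Z$ gives
$$|G_\lambda|\lesssim\sum_{z_k\le Z}|e_k(x)e_k(a)|\lesssim\lambda^{2/3}+\lambda Z^{1/2}\lesssim h^{-1}.\tag{9}$$
Next apply Lemma 3 with $\mu=\mu_0$, and Lemma 4 with $\mu=2^j\mu_0$ for each $j\ge0$. This gives
$$|G_\lambda|\lesssim\lambda^{2/3}+\lambda\mu_0^{1/2}\sum_{j\ge0}2^{-j/6}.$$
By (3), the second term has the required size. So does the first, because $\lambda^{2/3}\le h^{-3/4}$ and $th\lambda^2\le T/h$. ∎

**Proof of Theorem 1 for $d=2$.** By (1) and (9), $|K|\lesssim h^{-d}$ in every dimension. For $d=2$, Proposition 2 also gives
$$|K|\lesssim h^{-1}\int_0^{1/h}(th\lambda^2)^{-1/4}\,d\lambda=2h^{-2}(h/t)^{1/4}.\qquad∎$$

## 4. Higher dimensions

Put $\tau=t/h$. Since $|K|\lesssim h^{-d}$, we may assume $\tau\ge1$.

Choose a smooth $\chi$ supported in $[\frac14,4]$ such that $\sum_R\chi(\rho^2/R^2)=1$ for $0<\rho\le1$, where $R$ runs over $1,\frac12,\frac14,\dots$. Insert this partition in (1) with $\rho=h|\eta|$, and substitute $\eta=R\sqrt m\,\vartheta/h$. Then $K=\sum_RK_R$, where
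$$K_R=\Big(\frac Rh\Big)^n\int_{S^{n-1}}\int e^{iR\sqrt m\,y\cdot\vartheta/h}\,\beta(m)\,G_{R\sqrt m/h}(t;x,a)\,dm\,d\vartheta\tag{10}$$
and $\beta(m)=\frac12(2\pi)^{-n}m^{n/2-1}\chi(m)$.

When $|y|\gtrsim Rt$, the integral over the sphere supplies the additional decay. The next lemma handles smaller $|y|$. It is a Paley–Wiener argument based on the inequality $1+x\ge1$.

**Lemma 5.** Suppose $0<R\le1$, $\tau R^2\ge1$ and $|Y|\le\tau R^2/8$. For every $\ell\ge1$ and all $x,a>0$,
$$\Big|\int e^{iY\sqrt m}\beta(m)\,G_{R\sqrt m/h}(t;x,a)\,dm\Big|\lesssim_\ell h^{-1}\tau\,(\tau R^2)^{-\ell}.$$

*Proof.* Unmarked norms are $L^2(0,\infty)$ norms or operator norms on that space. Put
$$P(m)=-h^2\partial_x^2+R^2m(1+x),\qquad F(E)=\psi(E)e^{i\tau\sqrt E}.$$
The integral in the lemma is the kernel $B(x,a)$ of the operator
$$B=\int e^{iY\sqrt m}\beta(m)F(P(m))\,dm.$$
Define $\hat F$ and $\hat g$ by
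$$F(E)=\int\hat F(s)e^{isE}\,ds,\qquad (m+i)^2e^{iY\sqrt m}\beta(m)=\int\hat g(\sigma)e^{i\sigma m}\,d\sigma.$$
On the respective supports, $\partial_E(\tau\sqrt E)\ge\tau/2$ and $|\partial_m(Y\sqrt m)|\le\tau R^2/8$. Repeated integration by parts gives $|\hat F(s)|\lesssim_\ell(\tau+|s|)^{-\ell-1}$ for $s\le\tau/4$, and $|\hat g(\sigma)|\lesssim_\ell|\sigma|^{-\ell-1}$ for $\sigma\le-\tau R^2/4$. Hence
$$\int_{s<\tau/4}|\hat F|+\int_{\sigma<-\tau R^2/4}|\hat g|\lesssim_\ell(\tau R^2)^{-\ell}.\tag{11}$$
We also have $\|\hat F\|_{L^1}\lesssim\|F\|_{H^1}\lesssim\tau$.

*The operator norm.* We claim that for $s>0$,
$$\Big\|\int e^{iY\sqrt m}\beta(m)e^{isP(m)}\,dm\Big\|\le\pi\int_{\sigma<-sR^2}|\hat g(\sigma)|\,d\sigma.\tag{12}$$
To see this, give $\partial_x^2$ the Dirichlet condition and let
$$U_j(m)=\big(e^{-ish^2\partial_x^2/j}\,e^{isR^2m(1+x)/j}\big)^j.$$
This family is holomorphic in $\operatorname{Im}m>0$ and strongly continuous up to the real axis. Since $1+x\ge1$, it satisfies $\|U_j(m)\|\le e^{-sR^2\operatorname{Im}m}$ there. By Cauchy's theorem, the operator
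$$\int_{\mathbb R}(m+i)^{-2}e^{i\sigma m}U_j(m)\,dm$$
vanishes for $\sigma\ge-sR^2$. For every real $\sigma$, its norm is at most $\pi$. Integrating against $\hat g(\sigma)$ proves (12) with $U_j(m)$ in place of $e^{isP(m)}$.

For $m>0$, the eigenbasis of $P(m)$ lies in the domains of both summands of $P(m)$. Their sum is therefore essentially self-adjoint, and (T) gives $U_j(m)\to e^{isP(m)}$ strongly. Dominated convergence proves (12).

Now write $F(P(m))=\int\hat F(s)e^{isP(m)}ds$. Use unitarity for $s<\tau/4$ and (12) for $s\ge\tau/4$. By (11),
$$\|B\|\lesssim_\ell\tau(\tau R^2)^{-\ell}.\tag{13}$$

*The kernel.* Every $u$ in the spectral subspace $\{P(m)\le1\}$ satisfies $\|u'\|\le h^{-1}\|u\|$. Hence $\|\partial_xB\|\lesssim h^{-1}$. Next, (9) with $a=x$ gives $\|G_\lambda(t;x,\cdot)\|^2\lesssim h^{-1}$. The same derivative bound then gives $\|\partial_aB(x,\cdot)\|\lesssim h^{-3/2}$.

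We use the inequality $\|u\|_\infty^2\le2\|u\|\|u'\|$ twice. Applied to $u=Bv$ for all unit vectors $v$, it gives $\|B(x,\cdot)\|^2\lesssim h^{-1}\|B\|$. Applied to $u=B(x,\cdot)$, it then gives
$$|B(x,a)|\lesssim h^{-1}\|B\|^{1/4}.$$
Since $\ell$ in (13) is arbitrary, the lemma follows. ∎

**Proof of Theorem 1 for $d\ge3$.** Note that $n-2\alpha=\frac12$. Each dyadic $R$ falls under at least one of three cases.

- If $R^n\le\tau^{-\alpha}$, then (9) and (10) give $|K_R|\lesssim h^{-d}R^n$.

- If $|y|\ge Rt/8$, apply (S) and Proposition 2 in (10). This gives
$$|K_R|\lesssim h^{-d}R^n(\tau R^2)^{-\frac{n-1}2-\frac14}=h^{-d}\tau^{-\alpha}R^{1/2}.$$

- If $R^n>\tau^{-\alpha}$ and $|y|<Rt/8$, then $\tau R^2\ge\tau^{1/(2n)}$. Lemma 5, with $Y=R\,y\cdot\vartheta/h$ and $\ell$ large, gives $|K_R|\lesssim h^{-d}\tau^{-\alpha}R^n$.

In each case, the sum over the relevant $R$ is bounded by a geometric series of size $O(h^{-d}\tau^{-\alpha})$. ∎

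## 5. The exponent is sharp

Sharpness is also due to [1]. Here it follows by recognizing the terms near the turning point as a Riemann sum.

**Proposition 6.** Fix $a>0$ and $\psi\not\equiv0$, and let $t=4\sqrt{a(1+a)}$. There is $c>0$ such that for all small $h$,
$$\big\|\psi(h^2L)\cos(t\sqrt L)\delta_a\big\|_{L^\infty(\Omega)}\ge c\,h^{-d+\alpha}.$$

Since $t\to0$ as $a\to0$, the exponent $\alpha$ cannot be increased for any $T>0$.

*Proof.* Constants may now depend on $a$. Let $h\to0$, with $h\lambda$ in a fixed compact subset of $(0,1]$. All limits below are uniform in $h\lambda$. We have $\mu_0\sim\lambda^{-1/2}$.

Put $x=a$ and $v_k=\lambda^{1/2}(z_k-a)$, and fix a small $\varepsilon>0$. By Lemmas 3 and 4, the terms of (2) with $v_k\notin(\varepsilon,1/\varepsilon]$ have sum $O(\lambda^{2/3}+\varepsilon^{1/6}\lambda^{3/4})$.

Let $\phi(z)=t\sqrt{1+z}-\frac43z^{3/2}$. Our choice of $t$ gives $\phi'(a)=0$. Both $y_0=\phi(a)$ and $q=-\phi''(a)/2$ are positive. For the remaining terms, (A) and Taylor's formula give
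$$e^{it\lambda\sqrt{1+z_k}}=-i\,e^{i\lambda\phi(z_k)}+o(1)=-i\,e^{i\lambda y_0}e^{-iqv_k^2}+o(1),$$
$$v_{k+1}-v_k=\pi(a\lambda)^{-1/2}(1+o(1)),$$
$$e_k(a)^2=a^{-1/2}\lambda^{1/4}v_k^{-1/2}\Big[\cos^2\big(\tfrac23\lambda^{1/4}v_k^{3/2}-\tfrac\pi4\big)+o(1)\Big].$$
After division by $\lambda^{3/4}$, these terms form a Riemann sum up to $o(1)$. The mesh is $O(\lambda^{-1/2})$ and the integrand has derivative $O_\varepsilon(\lambda^{1/4})$, so we may replace the sum by the integral. By the Riemann–Lebesgue lemma, we may then replace $\cos^2$ by $\frac12$.

Letting $h\to0$ and then $\varepsilon\to0$, we obtain
$$G_\lambda(t;a,a)=\lambda^{3/4}\Big[c_0\,e^{i\lambda y_0}\psi\big(h^2\lambda^2(1+a)\big)+o(1)\Big],\tag{14}$$
where
$$c_0=\frac{-i}{2\pi}\int_0^\infty v^{-1/2}e^{-iqv^2}\,dv=\frac{-i\,\Gamma(1/4)}{4\pi(iq)^{1/4}}\ne0.$$
At time $-t$, the same formula holds with $c_0e^{i\lambda y_0}$ replaced by its complex conjugate.

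Let $u(y)=\frac12\big(K(t;a,y)+K(-t;a,y)\big)$. We test $u$ against
$$\varphi(y)=\int e^{-iy\cdot\eta-iy_0|\eta|}\,\overline\psi\big(h^2|\eta|^2(1+a)\big)\,d\eta.$$
By Fourier inversion and (14),
$$\int u\varphi\,dy=h^{-n-3/4}\Big[\frac{c_0}2\int|\xi|^{3/4}\big|\psi(|\xi|^2(1+a))\big|^2\,d\xi+o(1)\Big].$$
The term from time $-t$ carries the factor $e^{-2iy_0|\xi|/h}$, so it is absorbed in $o(1)$.

Integrating by parts in $|\eta|$, after using (S) when $|y|\ge y_0/2$, gives the usual bound for a free wave:
$$|\varphi(y)|\lesssim h^{-(n+1)/2}\Big(1+\frac{\big||y|-y_0\big|}{h}\Big)^{-n-1}.$$
Thus $\|\varphi\|_{L^1}\lesssim h^{-(n-1)/2}$, and
$$\sup_y|u(y)|\gtrsim h^{-n-3/4+(n-1)/2}=h^{-d+\alpha}.$$
Since $K$ is continuous in $(x,y)$, the proposition follows. ∎
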